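\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{A short proof of the Minh--Walker linking theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55S10; 20C20}
\keywords{Steenrod algebra, conjugation, Vandermonde determinant,
$\bT$-regular partition}

\begin{abstract}
Minh and Walker showed that an explicit Steenrod operation carries the
first occurrence of a $\bT$-regular representation of $M_n(\F_p)$ as a
composition factor of $\F_p[x_1,\dots,x_n]$ to its first occurrence as
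a submodule. We give a short proof of their formula which uses only the
Cartan formula, row operations on determinants and base $p$ digit
sums. On a certain family of products of Vandermonde determinants, the
relevant operations are shown to produce one common factor. This factor
is read off from a member of the family for which the operation is the
identity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this note is to simplify the proof of the main theorem
of Minh and Walker \cite[Theorem 5.7]{MW}, the odd primary counterpart
of a theorem of Walker and Wood \cite{WW01}.

Let $p$ be an odd prime and let $\mathbf{P}=\F_p[x_1,\dots,x_n]$, with
$\deg x_i=1$. The matrix semigroup $M_n(\F_p)$ acts on $\mathbf{P}$ by
substitution, and this action commutes with the Steenrod powers $P^r$.
Each irreducible module $L(\lambda)$ is isomorphic to a submodule of
$\mathbf{P}$, and the copy of lowest degree is generated by a product
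$w(\lambda')$ of Vandermonde determinants \cite{DW,MT}. For the
partitions $\lambda$ which they call $\bT$-regular, Minh and Walker
construct a second such product $v(\lambda)$, and a Steenrod operation
taking $v(\lambda)$ to $w(\lambda')$. Using a lower bound from
\cite{CW}, they deduce that $\deg v(\lambda)$ is the least degree in
which $L(\lambda)$ is a composition factor of $\mathbf{P}$
\cite[Corollary 5.8]{MW}. The linking theorem itself, stated in full as
Theorem \ref{main} below, is an identity between polynomials, and we
shall need no representation theory to prove it.

The model case is the representation $\det^{p-1}$. Put
$p_a=1+p+\dots+p^{a-1}$, with $p_0=0$, let
$w(n)=\det(x_j^{p^{i-1}})_{1\le i,j\le n}$, and write $\chi$ for the
conjugation of the Steenrod algebra.

\begin{theorem}[{\cite[Theorem 1.1]{MW}}]\label{det}
For every $n\ge1$ we have
\[
\chi(P^{p_n-n})(x_1\cdots x_n)^{p-1}=w(n)^{p-1}.
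\]
\end{theorem}

The argument of \cite{MW}, which is the only earlier proof of the
linking theorem for odd $p$ known to us, has four stages. First,
Theorem \ref{det} is proved, by means of \cite{MT}, or of Dickson's
invariant theory, or of the Milnor basis. Second, it is extended to
$\bT$-regular partitions with at most $p-1$ columns, by adjoining a
variable and comparing coefficients \cite[Proposition 4.2]{MW}. Third,
two inductions on the number of determinants in $v(\lambda)$ split off
the first $p-1$ columns of a general $\lambda$
\cite[Theorem 5.5 and Section 6]{MW}. Finally, this splitting is
iterated.

We replace the first three stages by Proposition \ref{key}, whose proof
needs no induction and no special case established in advance. It rests
on two observations. When all the determinants in $v(\lambda)$ are
expanded at once, only one term survives. This term has a factor which
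does not depend on the sizes of the determinants, so that we may find
it by enlarging them until the Steenrod operation becomes the identity.

Section \ref{prelim} contains two elementary lemmas, and Section
\ref{products} proves Proposition \ref{key}, with Theorem \ref{det} as
a special case. The polynomials $v(\lambda)$ and $w(\lambda')$ are
described in Section \ref{partitions}. The linking theorem is stated in
Section \ref{results} and proved in Section \ref{proofs}.

Several ingredients come from earlier work. It is standard to treat the
total conjugate operation as a ring homomorphism; see
\cite[Section 3]{WW07} and \cite[Section 4]{Hai}. Lemma \ref{rows} is a
generating function form of \cite[Lemma 2.2]{MW}, which goes back to
\cite{WW01}. The use of digit sums to discard monomials divisible by a
$p$th power is taken from \cite[Lemma 3.1 and Proposition 6.2]{MW},
where it is combined with the cofactor expansion of a single
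determinant. The final iteration is also that of \cite{MW}. All of
these are proved below in the form in which we use them.

\section{Preliminary results}\label{prelim}

As in \cite{MW}, we put $\hP^r=(-1)^r\chi(P^r)$. By the Cartan formula,
$\sum_r(-1)^rP^r$ is the continuous ring endomorphism of
$\F_p[[x_1,\dots,x_n]]$ given by $x_j\mapsto x_j-x_j^p$. The relations
$\sum_{a+b=r}P^a\chi(P^b)=0=\sum_{a+b=r}\chi(P^a)P^b$, for $r>0$, say
that its inverse is $\hP=\sum_r\hP^r$. Hence $\hP$ is a ring
homomorphism, and it sends $x_j$ to
\[
e_j=x_j+x_j^p+x_j^{p^2}+\cdots .
\]
If $f$ is homogeneous, then $\hP^rf$ is the component of $\hP f$ in
degree $\deg f+r(p-1)$.

For $1\le h\le i\le n$ and $s=i-h+1$, let
\[
\Delta(h,i)=
\begin{vmatrix}
x_h&x_{h+1}&\cdots&x_i\\
x_h^p&x_{h+1}^p&\cdots&x_i^p\\
\vdots&\vdots&&\vdots\\
x_h^{p^{s-1}}&x_{h+1}^{p^{s-1}}&\cdots&x_i^{p^{s-1}}
\end{vmatrix}.
\]
This is a nonzero homogeneous polynomial of degree $p_s$. We set
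$\Delta(h,h-1)=1$ and $w(i)=\Delta(1,i)$, so that $w(0)=1$.

\begin{lemma}\label{rows}
Let $h$, $i$ and $s$ be as above.
\begin{itemize}
\item[\rm(i)] $\hP^r\Delta(h,i)=0$ for $0<r<p^{s-1}$.
\item[\rm(ii)] $\hP\Delta(h,i)=\sum_{j=h}^iA_je_j$, where each $A_j$ is
a homogeneous polynomial of degree $p_{s-1}$ and $A_i=\Delta(h,i-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The determinant $\hP\Delta(h,i)$ has entries
$e_j^{p^a}=x_j^{p^a}+x_j^{p^{a+1}}+\cdots$, where $0\le a<s$. Working
downwards, subtract from each of the first $s-1$ rows the row beneath
it. These rows become the first $s-1$ rows of $\Delta(h,i)$, while the
last row still has entries $x_j^{p^{s-1}}+x_j^{p^s}+\cdots$. So every
term of $\hP\Delta(h,i)-\Delta(h,i)$ has degree at least
$p_s+(p-1)p^{s-1}$, which gives (i). Now add the first $s-1$ rows to
the last. It becomes $(e_h,\dots,e_i)$, and expansion along it gives
(ii).
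\end{proof}

\begin{lemma}\label{digits}
Let the base $p$ digits of $N$ have sum $d$. If some index occurs at
least $p$ times among $j_1,\dots,j_d$, then $e_{j_1}\cdots e_{j_d}$ has
no term of degree $N$.
\end{lemma}

\begin{proof}
The degree of each term of $e_j$, or of $e_j^p$, is a power of $p$.
Treating $p$ equal factors as one, we see that the degree of each term
of the product is a sum of $d-p+1$ powers of $p$. But $N$ is not a sum
of fewer than $d$ powers of $p$, since the carries which turn such a
sum into the base $p$ expansion can only reduce the number of summands.
\end{proof}

\section{Products of Vandermonde determinants}\label{products}

Fix $b$ with $1\le b\le p-1$, and put $d=(n-1)(p-1)+b$. Let
$i_1\le\dots\le i_d$ be the sequence in which each of $1,\dots,n-1$
occurs $p-1$ times and $n$ occurs $b$ times. The number
\[
N=\sum_{t=1}^dp^{i_t-1}=(b+1)p^{n-1}-1
\]
has base $p$ digit sum $d$.

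\begin{proposition}\label{key}
Choose any integers $h_t$ with $1\le h_t\le i_t$, and put
\[
V=\prod_{t=1}^d\Delta(h_t,i_t),\qquad
V^-=\prod_{t=1}^d\Delta(h_t,i_t-1).
\]
Then $r=(b+1)p_{n-1}-(n-1)-\deg V^-$ is nonnegative, and
\[
\hP^rV=w(n)^b\,w(n-1)^{p-1-b}\cdot V^-.
\]
\end{proposition}

\begin{proof}
We begin with the degrees. Since $p_s=1+p\,p_{s-1}$, we have
$\deg V=d+p\deg V^-$. Also $N-d=(p-1)\big((b+1)p_{n-1}-(n-1)\big)$, and
$p_s-p_{s-1}=p^{s-1}$. Therefore
\begin{equation}\label{degree}
(p-1)r=N+\deg V^--\deg V=\sum_{t=1}^d\big(p^{i_t-1}-p^{i_t-h_t}\big).
\end{equation}
Thus $r\ge0$, and $\hP^rV$ is the component of $\hP V$ in degree
$N+\deg V^-$.

Applying Lemma \ref{rows}(ii) to every factor of $V$ gives
\begin{equation}\label{expand}
\hP V=\sum_JA_J\,e_{j_1}\cdots e_{j_d},
\end{equation}
summed over the sequences $J=(j_1,\dots,j_d)$ with $h_t\le j_t\le i_t$.
Each $A_J$ is homogeneous of the same degree as $V^-$, and $A_I=V^-$
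for $I=(i_1,\dots,i_d)$. If $J\ne I$, take the least $t$ with
$j_t<i_t$. The value $j_t$ occurs $p-1$ times in $I$, always before
position $t$, and in those positions $J$ agrees with $I$. So it occurs
at least $p$ times in $J$, and by Lemma \ref{digits} this term of
\eqref{expand} contributes nothing to $\hP^rV$. Hence
\begin{equation}\label{common}
\hP^rV=C\cdot V^-,
\end{equation}
where $C$ is the component of $e_{i_1}\cdots e_{i_d}$ in degree $N$.

The polynomial $C$ does not depend on the $h_t$, so we may find it by
taking $h_t=1$ for all $t$. Then $r=0$ by \eqref{degree}, and
\eqref{common} reads $V=C\cdot V^-$. Thus
\[
C=\prod_{t=1}^d\frac{w(i_t)}{w(i_t-1)}
 =w(n-1)^{p-1}\left(\frac{w(n)}{w(n-1)}\right)^b,
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Take $b=p-1$ and $h_t=i_t$ for all $t$. Then $V=(x_1\cdots x_n)^{p-1}$,
$V^-=1$ and $r=p_n-n$, which is even.
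\end{proof}

\section{$\bT$-regular partitions}\label{partitions}

The definitions in this section are those of
\cite[Definitions 4.1 and 5.1]{MW}. Let $\lambda$ be a partition with
at most $n$ parts, whose diagram consists of the boxes $(i,j)$ with
$1\le j\le\lambda_i$. We write $\lambda'_j$ for the length of column
$j$. The partition is \emph{column $p$-regular} if
$\lambda_i-\lambda_{i+1}\le p-1$ for all $i\ge1$, that is, if no $p$
nonempty columns have equal length. Cut the diagram, from the left,
into \emph{blocks} of $p-1$ columns, allowing empty columns in the last
block. Let $m$ be the number of blocks and $\gamma_k$ the number of
boxes in the $k$th block.

\begin{definition}
A column $p$-regular partition $\lambda$ is \emph{$\bT$-regular} if,
for each $k\ge1$, at most one of its parts lies strictly between
$(k-1)(p-1)$ and $k(p-1)$. Its \emph{$\bT$-conjugate} is
$\gamma=(\gamma_1,\dots,\gamma_m)$.
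\end{definition}

Assume from now on that $\lambda$ is $\bT$-regular, and write
\begin{equation}\label{gamma}
\gamma_k=(n_k-1)(p-1)+b_k,\qquad n_k\ge1,\quad 1\le b_k\le p-1.
\end{equation}
The $k$th block has at most one row which is neither full nor empty, so
it consists of $n_k-1$ full rows followed by a row of length $b_k$. It
therefore has $b_k$ columns of length $n_k$ and $p-1-b_k$ columns of
length $n_k-1$. Deleting the first block leaves a $\bT$-regular
partition $\lambda^-$ with $\bT$-conjugate $(\gamma_2,\dots,\gamma_m)$.

\begin{definition}
The $t$th \emph{antidiagonal} of $\lambda$ consists of its boxes
$(i,j)$ with $j+(i-1)(p-1)=t$. The polynomial $v(\lambda)$ is the
product of one factor $\Delta(h,i)$ for each nonempty antidiagonal,
where $h$ and $i$ are the rows of its top and bottom boxes. The
polynomial $w(\lambda')$ is $\prod_jw(\lambda'_j)$.
\end{definition}

Grouping the columns into blocks, we have
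\begin{equation}\label{blocks}
w(\lambda')=W_1\cdots W_m,\qquad
W_k=w(n_k)^{b_k}\,w(n_k-1)^{p-1-b_k}.
\end{equation}

\begin{lemma}\label{shape}
For $m\ge1$, the polynomials $v(\lambda)$ and $v(\lambda^-)$ form a
pair $V$, $V^-$ as in Proposition \ref{key}, with $(n_1,b_1)$ in place
of $(n,b)$. Moreover $\deg v(\lambda)=\sum_{k=1}^mp^{k-1}\gamma_k$.
\end{lemma}

\begin{proof}
If $(i,j)$ is a box with $j\ge p$, then $(i+1,j-p+1)$ is also a box, by
column $p$-regularity. So every nonempty antidiagonal runs through
consecutive rows and meets the first block in its bottom box only. The
boxes of that block, read row by row, lie on antidiagonals
$1,\dots,\gamma_1$ and in rows $i_1,\dots,i_{\gamma_1}$. Hence
$v(\lambda)=V$, where $h_t$ is the top row of the $t$th antidiagonal.
Removing the bottom boxes leaves the antidiagonals of $\lambda^-$, so
$v(\lambda^-)=V^-$. The degree is found by iterating
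$\deg V=\gamma_1+p\deg V^-$.
\end{proof}

\section{Linking for $\bT$-regular representations}\label{results}

We can now state the linking theorem.

\begin{theorem}[{Minh and Walker \cite[Theorem 5.7]{MW}}]\label{main}
Suppose that $\lambda$ is a $\bT$-regular partition, with
$\bT$-conjugate $(\gamma_1,\dots,\gamma_m)$. Define $n_k$ and $b_k$ by
\eqref{gamma}, and put
\[
r_k=(b_k+1)p_{n_k-1}-(n_k-1)-\sum_{j=k+1}^mp^{j-k-1}\gamma_j
\qquad(1\le k\le m).
\]
Then $\hP^{r_m}\cdots\hP^{r_2}\hP^{r_1}v(\lambda)=w(\lambda')$.
\end{theorem}

\begin{example}
Take $p=3$ and $\lambda=(4,3,1)$. Here $\gamma=(5,3)$,
$(r_1,r_2)=(3,1)$, $v(\lambda)=x_1^2\,\Delta(1,2)^2\,\Delta(2,3)$ and
$v(\lambda^-)=x_1^2x_2$. Lemma \ref{rows} gives
\[
\hP v(\lambda)=e_1^2\,(x_1e_2-x_2e_1)^2\,(x_2e_3-x_3e_2).
\]
Every term of the expansion contains $e_1^3$ or $e_2^3$, except for
$x_1^2x_2\cdot e_1^2e_2^2e_3$. The component of $e_1^2e_2^2e_3$ in
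degree $N=17$ is $w(3)w(2)$, so
$\hP^3v(\lambda)=w(3)w(2)\cdot x_1^2x_2$. Since $\hP^1$ annihilates
$w(3)$ and $w(2)$, and sends $x_1^2x_2$ to $w(2)w(1)$, we arrive at
$\hP^1\hP^3v(\lambda)=w(3)w(2)^2w(1)=w(\lambda')$.
\end{example}

\section{Proof of the linking theorem}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_k=v(\mu)$, where $\mu$ is obtained from $\lambda$ by deleting
the first $k-1$ blocks. Thus $u_1=v(\lambda)$ and $u_{m+1}=1$. By Lemma
\ref{shape}, $\deg u_{k+1}$ is the sum appearing in the definition of
$r_k$, and Proposition \ref{key} gives $r_k\ge0$ and
\[
\hP^{r_k}u_k=W_k\,u_{k+1}.
\]

Let $c$ be the length of a column to the left of the $k$th block, so
that $c\ge n_k$. We claim that $r_k<p^{c-1}$. We have
$r_k\le(b_k+1)p_{n_k-1}$. If $c>n_k$, this is at most
$p\,p_{n_k-1}<p^{n_k}\le p^{c-1}$. If $c=n_k$, then $\lambda$ has at
least $b_k+1$ columns of length $c$, so $b_k+1\le p-1$ and
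$r_k\le p^{c-1}-1$. This proves the claim.

Since $\hP$ is multiplicative, Lemma \ref{rows}(i) now shows that
$\hP^{r_k}$ commutes with multiplication by each such $w(c)$, and so
with multiplication by $W_1\cdots W_{k-1}$. Hence
\[
\hP^{r_k}(W_1\cdots W_{k-1}\,u_k)=W_1\cdots W_k\,u_{k+1}.
\]
Taking $k=1,\dots,m$ in turn and using \eqref{blocks} completes the
proof.
\end{proof}

\begin{remark}
Formula \eqref{degree} expresses $(p-1)r_1$ as a sum of nonnegative
terms, one for each antidiagonal of $\lambda$. On passing to
$\lambda^-$, each term is either divided by $p$ or, if $h_t=i_t$,
omitted. So $r_1\ge pr_2$, and likewise $r_k\ge pr_{k+1}$ for all
$k<m$. This recovers the fact \cite[Lemma 5.9]{MW} that the linking
operation is, up to sign, the conjugate of the admissible monomial
$P^{r_1}\cdots P^{r_m}$.
\end{remark}

\begin{remark}
With $Sq^r$ in place of $P^r$, the proofs are valid for $p=2$. In that
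case every column $2$-regular partition is $\bT$-regular, and we obtain
the linking theorem of \cite{WW01}.
\end{remark}

\end{document}
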